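\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Htrop}{\mathcal{H}^{\trop}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TLT}{\mathrm{TLT}}
\newcommand{\MSC}{\mathrm{MSC}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\ConeCC}{ConeCC}
\newcommand{\FR}{\mathrm{FixedRays}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
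\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Thurston obstructions and tropical rays, without Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramadas proved that the tropical moduli space correspondence of a post-critically finite branched covering of the sphere descends from the pullback of weighted multicurves, and that its weakly fixed rays with scaling factor at least $1$ come from Thurston obstructions. That proof depends on the Hinich--Vaintrob map from augmented Teichm\"uller space to a space of admissible covers. We give a short proof that uses no Teichm\"uller theory. Its one analytic step follows a small circle around each node of an admissible cover into the nearby smooth covers.
\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi:S^2\to S^2$ be a branched covering with finite post-critical set $\bP$. By Thurston's theorem \cite{DH}, apart from well-understood exceptions, $\varphi$ is combinatorially equivalent to a rational function exactly when it has no \emph{Thurston obstruction}. An obstruction is a multicurve that is stable under pullback and whose \emph{Thurston linear transformation} has spectral radius at least $1$. Taken together, these linear transformations form a piecewise linear self-map $\TP_\varphi^{\trop}$ of the space $\ConeCC(S^2,\bP)$ of weighted multicurves.

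There is also an algebraic dynamical system attached to $\varphi$. Koch \cite{Koch} introduced a Hurwitz space $\cH(\varphi)$ with two maps to $\M_{0,\bP}$, which form the \emph{moduli space correspondence}. The Harris--Mumford compactification \cite{HM} and its tropicalization by Cavalieri, Markwig and Ranganathan \cite{CMR} yield a cone complex $\Htrop(\varphi)$ with two maps $\pi_1^{\trop},\pi_2^{\trop}$ to $\M_{0,\bP}^{\trop}$. Ramadas \cite{Ram} studied the multivalued map $\MSC_\varphi^{\trop}=\pi_2^{\trop}\circ(\pi_1^{\trop})^{-1}$ and proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{Ram}}]\label{thm:main}
Let $\varphi$ be post-critically finite of degree at least $2$, with $|\bP|\ge4$.
\begin{enumerate}
\item (Proposition \ref{prop:descent}.) The correspondence descends from $\TP_\varphi^{\trop}$: there is a surjection from $\ConeCC(S^2,\bP)$ to $\Htrop(\varphi)$, a linear isomorphism on each cone, that makes Diagram \eqref{diag} commute.
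\item (Proposition \ref{prop:branch}.) The matrix of each linear branch of $\MSC_\varphi^{\trop}$ is the matrix of a Thurston linear transformation of $\varphi$.
\item (Proposition \ref{prop:rays} and Corollary \ref{cor:obstructions}.) If $\varphi'$ is Hurwitz equivalent to $\varphi$, each non-empty $\varphi'$-stable multicurve determines a non-empty set of weakly fixed rays of $\MSC_\varphi^{\trop}$, which are scaled by its Thurston eigenvalue. Every weakly fixed ray arises in this way. The rays scaled by a factor $\ge1$ are exactly those that arise from Thurston obstructions.
\end{enumerate}
\end{theorem}

The difficulty in this theorem is to identify the cones of $\Htrop(\varphi)$. By definition they are indexed by the combinatorial types of limits of covers in $\cH(\varphi)$. One has to show that these are exactly the types obtained by pulling back multicurves under $\varphi$. In \cite[Lemmas 7.3 and 7.5]{Ram} this is deduced from two results on augmented Teichm\"uller space. One is Selinger's extension of the pullback map \cite{Sel}. The other is the continuous map to admissible covers of Hinich and Vaintrob \cite{HV}, whose construction passes through complex orbifold structures on quotients of augmented Teichm\"uller space. Glynn's later and finer description of the boundary strata \cite{Glynn} also starts from \cite{HV}.

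We obtain both inclusions from one elementary statement, Lemma \ref{lem:circles}. Draw a small circle around each node in the target of an admissible cover. On a nearby smooth cover these circles form a multicurve, and Rouch\'e's theorem shows that pulling it back recovers the combinatorial type. The circles can be chosen from the target alone, before any cover is given, and this is why the same lemma serves in both directions. Beyond the compact moduli spaces that occur in the statement of the theorem, we use only the classification of surfaces, the Perron--Frobenius theorem, and the description of a tree by its splits.

The theorem and the framework of Section \ref{sec:main} are due to Ramadas, as is the idea of twisting $\varphi$ by a homeomorphism to make a multicurve stable. Our circles are the classical vanishing cycles. We study them in the coordinates that Arfeux \cite{Arf} uses for covers between trees of spheres. For Galois covers, boundary strata were described through preimages of multicurves by D\'iaz and Gonz\'alez-Aguilera \cite{DG}. What we contribute is the direct proof of Proposition \ref{prop:types}, and with it a proof of Theorem \ref{thm:main} that is independent of \cite{HV} and \cite{Sel}.

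\subsection{Organization}
Sections \ref{sec:curves}--\ref{sec:hurwitz} give the definitions and state the standard facts that we use. Section \ref{sec:main} contains the proof. All homeomorphisms and branched coverings preserve orientation.

\section{Stable curves and their tropicalization}\label{sec:curves}

\subsection{Stable curves}\label{sec:coordinates}
Let $\bA$ be a finite set with $|\bA|\ge3$. A \emph{stable $\bA$-marked curve} $C$ is a tree of Riemann spheres joined at nodes, with distinct smooth points labelled by $\bA$, such that each component has at least three \emph{special} points (nodes or marked points). Its dual tree $\tau(C)$ has a vertex for each component, an edge for each node and a leg for each marked point. This tree is \emph{stable}, meaning that at least three edges or legs meet at each vertex. Every stable tree occurs.

By \cite{Knu}, stable curves form a projective variety $\Mbar_{0,\bA}$ in which the locus $\M_{0,\bA}$ of smooth curves is dense. Its universal curve is $\Mbar_{0,\bA\sqcup\{*\}}$, and the maps that forget marked points and stabilize are morphisms.

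Let $Y$ be a component of $C$. Choose three marked points whose paths to $Y$ arrive at three different special points. Forgetting the rest of $\bA$ gives a continuous map $z_Y$ from the universal curve to $\Mbar_{0,4}\cong\CP$, namely the cross-ratio with these three points. We call $z_Y$, followed by any M\"obius transformation, a \emph{coordinate for $Y$}. It is an isomorphism on $Y$ and on every smooth fibre. It sends each connected component of $C\setminus Y$ to the value of the node where that component is attached. If smooth curves $C_n$ converge to $C$, then:
\begin{itemize}
\item[(C1)] The $z_Y$-values of the marked points of $C_n$ converge to those of the marked points of $C$.
\item[(C2)] If $x\in Y$ is not a node, $x_n\in C_n$ and $z_Y(x_n)\to z_Y(x)$, then $x_n\to x$.
\end{itemize}
Here (C1) is continuity. For (C2), the universal curve is compact, and $x$ is the only point of $C$ with value $z_Y(x)$.

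\subsection{Tropical curves}
A \emph{split} of $\bA$ is an unordered partition into two parts. It is \emph{essential} if both parts have at least two elements. Each edge of a stable tree cuts the legs into an essential split. Different edges give different splits, and the tree is determined by its set of splits \cite{Bun}. We therefore identify edges with their splits.

A \emph{tropical curve} is a stable tree with positive edge lengths $\ell(e)$. We write it as the vector $\sum_e\ell(e)[e]$ in the real vector space with basis the essential splits, and we put $[s]=0$ if the split $s$ is not essential. The tropical curves form the cone complex $\M_{0,\bA}^{\trop}$, whose cone $\cone(\tau)$ is spanned by the splits of $\tau$.

For $\bP\subset\bQ$, the forgetful map $\mu^{\trop}:\M^{\trop}_{0,\bQ}\to\M^{\trop}_{0,\bP}$ takes the convex hull of the legs in $\bP$. An edge of the hull is the concatenation of the edges whose splits restrict to its split. Hence $\mu^{\trop}$ is given by the linear map $[s]\mapsto[s|_{\bP}]$. We write $\mu_*\tau$ for the tree whose splits are the essential restrictions of the splits of $\tau$.

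\section{Multicurves and Thurston obstructions}\label{sec:multicurves}

\subsection{Weighted multicurves}
A simple closed curve $\gamma$ on an $\bA$-marked sphere, avoiding the marked points, induces a split $s_{\bA}(\gamma)$. A \emph{multicurve} $\Gamma$ is a possibly empty set of disjoint, pairwise non-homotopic such curves with essential splits, taken up to isotopy relative to the marked points. Its dual tree $\tau(\Gamma)$ has a vertex for each complementary piece and an edge $s_{\bA}(\gamma)$ for each $\gamma\in\Gamma$. A system of disjoint curves is a multicurve exactly when its dual tree is stable. Equivalently, each piece, punctured at its marked points, has negative Euler characteristic.

The cones $\cone(\Gamma)=\R_{\ge0}^{\Gamma}$, glued along inclusions of multicurves, form $\ConeCC(S^2,\bA)$. The map
\[
\rho^{\trop}:\ConeCC(S^2,\bA)\to\M_{0,\bA}^{\trop},\qquad \sum a_\gamma\gamma\mapsto\sum a_\gamma[s_{\bA}(\gamma)],
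\]
identifies $\cone(\Gamma)$ with $\cone(\tau(\Gamma))$, generator by generator.

\begin{lem}[Change of coordinates, cf.\ {\cite[\S1.3]{FM}}]\label{lem:change}
If two multicurves on $\bA$-marked spheres have the same dual tree, then a marking-preserving homeomorphism carries one to the other.
\end{lem}
\begin{proof}
Cut along the curves. Corresponding pieces are spheres with holes, and their holes and marked points have the same labels. By the classification of surfaces there are label-preserving homeomorphisms between them. Adjust these in collars so that they agree along the cuts, and glue.
\end{proof}

\subsection{The tropical pullback map}
Fix $\varphi$ as in Theorem \ref{thm:main}. Let $d$ be its degree, and put $\bQ=\varphi^{-1}(\bP)\supset\bP$. If $\Gamma$ is a multicurve on $(S^2,\bP)$, then $\varphi^{-1}(\Gamma)$ is a multicurve on $(S^2,\bQ)$, because each of its punctured pieces is a finite cover of a punctured piece of $\Gamma$. Isotopies lift, so its class depends only on that of $\Gamma$. For a component $\delta$ of $\varphi^{-1}(\gamma)$, write $\deg(\delta)$ for the degree of $\varphi:\delta\to\gamma$. Set
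\begin{equation}\label{eq:pullback}
\widetilde{\TP}{}_\varphi^{\trop}\Big(\sum_{\gamma}a_\gamma\gamma\Big)=\sum_\gamma\ \sum_{\delta\subset\varphi^{-1}(\gamma)}\frac{a_\gamma}{\deg(\delta)}\,\delta\ \in\ConeCC(S^2,\bQ).
\end{equation}
Now regard the curves $\delta$ on $(S^2,\bP)$: discard those for which $s_{\bP}(\delta)$ is not essential, and identify those that are homotopic. The result is a multicurve $\varphi^*\Gamma$, and \eqref{eq:pullback} becomes the \emph{Thurston linear transformation} $\TLT_{\varphi,\Gamma}:\R^\Gamma\to\R^{\varphi^*\Gamma}$. These transformations glue to the self-map $\TP_\varphi^{\trop}$ of $\ConeCC(S^2,\bP)$.

The multicurve $\Gamma$ is \emph{$\varphi$-stable} if $\varphi^*\Gamma\subset\Gamma$. In that case $\TLT_{\varphi,\Gamma}$ is an endomorphism of $\R^\Gamma$, and its spectral radius is the \emph{Thurston eigenvalue} $\lambda_\varphi(\Gamma)$. A non-empty $\varphi$-stable multicurve with $\lambda_\varphi(\Gamma)\ge1$ is a \emph{Thurston obstruction}.

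\section{Hurwitz spaces, compactified and tropical}\label{sec:hurwitz}

\subsection{Hurwitz equivalence}\label{sec:equivalence}
A degree-$d$ branched covering from a $\bQ$-marked sphere to a $\bP$-marked sphere has \emph{profile $\varphi$} if it sends each marked point $q$ to the marked point $\varphi(q)$, with the same local degree as $\varphi$. Two such covers are \emph{Hurwitz equivalent} if $f'=h_1\circ f\circ h_2^{-1}$ for marking-preserving homeomorphisms $h_1,h_2$. The space $\cH(\varphi)$ consists of the isomorphism classes of holomorphic covers that are Hurwitz equivalent to $\varphi$.

For a self-map $\varphi'$ of $(S^2,\bP)$, the markings of source and target are required to agree on $\bP$. Thus $\varphi'$ is Hurwitz equivalent to $\varphi$ if $\varphi'=h_1\circ\varphi\circ h_2^{-1}$ with $h_1,h_2$ fixing $\bP$ pointwise, and we then mark $(\varphi')^{-1}(\bP)$ by $h_2|_{\bQ}$. Such a map has the same critical values as $\varphi$ and agrees with $\varphi$ on $\bP$, so its post-critical set is $\bP$. Since $\cH(\varphi')=\cH(\varphi)$, the two maps have the same tropical correspondence, and everything proved below for $\varphi$ applies to $\varphi'$.

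\subsection{Admissible covers}
An \emph{admissible cover of profile $\varphi$} is a finite degree-$d$ map $g:D\to C$ from a stable $\bQ$-marked curve to a stable $\bP$-marked curve with the following properties. It has the same behaviour as $\varphi$ at marked points and is unramified away from special points. The preimage of the set of nodes is the set of nodes. The two branches at a node $\xi$ of $D$ map to distinct branches with a common local degree $\deg(\xi)$.

\begin{theorem}[\cite{HM}; see \cite{Moc,ACV} for general profiles]\label{thm:HM}
The admissible covers of profile $\varphi$ are the points of a projective moduli scheme.
\end{theorem}

Stable curves of genus zero have no automorphisms, so this scheme carries a universal family. We use only two consequences, both in the complex topology. First, the space is compact and metrizable. Second, if $f_n:D_n\to C_n$ converges to $g:D\to C$, then $D_n\to D$, $C_n\to C$, and $f_n(x_n)\to g(x)$ whenever $x_n\in D_n$ converges to $x\in D$. (See \cite{Arf} for a direct complex-analytic treatment in genus zero.) When the $f_n$ are smooth, combining this with (C2) gives:
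\begin{itemize}
\item[(C3)] Let $X$ be a component of $D$ and $Y=g(X)$. Identify $X$ and each $D_n$ with $\CP$ by a coordinate for $X$. Then $z_Y\circ f_n\to z_Y\circ g$ locally uniformly away from the nodes of $X$.
\end{itemize}
We write $\Hbar(\varphi)$ for the closure of $\cH(\varphi)$ in this moduli space.

\subsection{Combinatorial types}\label{sec:types}
The \emph{combinatorial type} $\Lambda(g)=(\tau_1,\tau_2,F,\deg)$ of $g:D\to C$ consists of the trees $\tau_1=\tau(C)$ and $\tau_2=\tau(D)$, the induced map $F:\tau_2\to\tau_1$, and the local degrees on the edges of $\tau_2$. The map and degrees on legs are prescribed by $\varphi$.

A cover $f$ of profile $\varphi$ between marked spheres, together with a multicurve $\Gamma$ on its target, gives data of the same kind:
\[
\Lambda_f(\Gamma)=\big(\tau(\Gamma),\ \tau(f^{-1}(\Gamma)),\ F,\ \deg\big).
\]
Here $F$ records how pieces and curves map, and $\deg$ records the degrees on curves. These data are topological, so for a Hurwitz equivalence we have
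\begin{equation}\label{eq:invariance}
\Lambda_{h_1\circ f\circ h_2^{-1}}(h_1(\Gamma))=\Lambda_f(\Gamma).
\end{equation}

In both settings, the edges and legs at a vertex $v$ map onto those at $F(v)$. There are at least three of the latter, and any two of them determine $F(v)$. So \emph{a type is determined by the splits of $\tau_1$ and $\tau_2$, the map $F$ on splits, and the degrees}.

\subsection{The tropical Hurwitz space}
A \emph{tropical admissible cover} is a pair $(\Lambda,\ell)$, where $\Lambda$ is a type and $\ell$ assigns positive lengths to the edges of $\tau_1$. An edge $e'$ of $\tau_2$ then has length $\ell(F(e'))/\deg(e')$. Allowing zero lengths, and contracting the corresponding edges in both trees, gives a closed cone $\cone(\Lambda)$. (The integral coordinates of \cite{CMR} rescale the $\ell(e)$ by constants, which plays no role here.)

The space $\Htrop(\varphi)$ consists of the tropical admissible covers whose type is $\Lambda(g)$ for some $g\in\Hbar(\varphi)$. The target and source maps are
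\begin{equation}\label{eq:pi}
\pi_1^{\trop}(\Lambda,\ell)=\sum_{e}\ell(e)[e],\qquad
\widetilde\pi_2^{\trop}(\Lambda,\ell)=\sum_{e'}\frac{\ell(F(e'))}{\deg(e')}[e'],\qquad
\pi_2^{\trop}=\mu^{\trop}\circ\widetilde\pi_2^{\trop}.
\end{equation}
The \emph{tropical moduli space correspondence} is $\MSC_\varphi^{\trop}=\pi_2^{\trop}\circ(\pi_1^{\trop})^{-1}$. Since $\pi_1^{\trop}$ identifies $\cone(\Lambda)$ with $\cone(\tau_1)$, each cone of $\Htrop(\varphi)$ defines a linear \emph{branch}
\[
\MSC^{\trop}_{\varphi,\Lambda}:\cone(\tau_1)\to\cone(\mu_*\tau_2).
\]

\section{The tropical correspondence and the pullback of multicurves}\label{sec:main}

\subsection{Combinatorial types from multicurves}

\begin{lem}\label{lem:circles}
Let smooth curves $C_n$ converge to $C$ in $\Mbar_{0,\bP}$. For large $n$ there are multicurves $\Gamma_n$ on $C_n$, with $\tau(\Gamma_n)=\tau(C)$, that have the following property. If holomorphic covers $f_n:D_n\to C_n$ of profile $\varphi$ converge along a subsequence to $g:D\to C$, then $\Lambda_{f_n}(\Gamma_n)=\Lambda(g)$ for all large $n$ in that subsequence.
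\end{lem}

\begin{proof}
For each node $\eta$ of $C$, choose a component $Y_\eta$ through $\eta$ and a coordinate $z_\eta$ for it with $z_\eta(\eta)=0$. Rescale so that the discs $\{|z_\eta|\le2\}\subset Y_\eta$ are pairwise disjoint and contain no special points except their centres. Put
\[
\gamma_{\eta,n}=\{|z_\eta|=1\}\subset C_n.
\]
By (C2) these circles converge to disjoint circles on $C$, so they are disjoint for large $n$. On $C$, the marked points on one side of $\eta$ have $z_\eta=0$, and those on the other side have $|z_\eta|>2$. By (C1), $\gamma_{\eta,n}$ therefore induces the split of $\eta$ for large $n$. Hence the circles form a multicurve $\Gamma_n$ with dual tree $\tau(C)$.

Now suppose that $f_n\to g$ along a subsequence. Let $\xi$ be a node of $D$ over $\eta$, let $k=\deg(\xi)$, and let $X$ be the component through $\xi$ that maps onto $Y_\eta$. The map $g|_X$ is unramified over $\{0<|z_\eta|<2\}$. So $\xi$ is the centre of a disc $U=\{|u|<2^{1/k}\}\subset X$, containing no other special point, on which $z_\eta\circ g=u^k$. Fix a compact annulus $K=\{r^{-1}\le|u|\le r\}\subset U$ with $r>1$, and identify $D_n$ with $X$ as in (C3).

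By (C3), $(z_\eta\circ f_n)/u^k\to1$ uniformly near $K$. Taking $k$-th roots, we may write
\[
z_\eta\circ f_n=u_n^k,\qquad\text{with $u_n$ holomorphic and $u_n\to u$ uniformly near $K$.}
\]
By Rouch\'e's theorem, for large $n$ the function $u_n$ takes each value of modulus $1$ exactly once on $K$. The points where it does so form a simple closed curve $\delta_{\xi,n}$ that goes once around $K$. This curve is a component of $f_n^{-1}(\gamma_{\eta,n})$, of degree $k$.

By (C1), the marked points lying across $\xi$ from $X$ converge to the centre of $U$, and all other marked points converge to points outside $U$. So $\delta_{\xi,n}$ induces the split of $\xi$ for large $n$. In particular, different nodes give different curves. The degrees of the nodes over $\eta$ add up to $d$, so these curves make up all of $f_n^{-1}(\gamma_{\eta,n})$.

Thus $\Lambda_{f_n}(\Gamma_n)$ and $\Lambda(g)$ have the same splits, the same map on splits and the same degrees. By Section \ref{sec:types} they are equal.
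\end{proof}

\begin{prop}\label{prop:types}
The combinatorial types of the points of $\Hbar(\varphi)$ are exactly the types $\Lambda_\varphi(\Gamma)$, where $\Gamma$ is a multicurve on $(S^2,\bP)$.
\end{prop}

\begin{proof}
Let $g=\lim f_n$ with $f_n\in\cH(\varphi)$. Lemma \ref{lem:circles} gives $\Lambda(g)=\Lambda_{f_n}(\Gamma_n)$ for large $n$. Since $f_n$ is Hurwitz equivalent to $\varphi$, \eqref{eq:invariance} shows that this type is $\Lambda_\varphi(\Gamma)$ for some $\Gamma$.

Conversely, let $\Gamma$ be given. Choose a stable curve $C$ with $\tau(C)=\tau(\Gamma)$ and smooth curves $C_n\to C$, and take $\Gamma_n$ from Lemma \ref{lem:circles}. Lemma \ref{lem:change} gives marking-preserving homeomorphisms $h_n:S^2\to C_n$ with $h_n(\Gamma)=\Gamma_n$. Pull back the complex structure of $C_n$ along $f_n=h_n\circ\varphi$. Then $f_n\in\cH(\varphi)$, and $\Lambda_{f_n}(\Gamma_n)=\Lambda_\varphi(\Gamma)$ by \eqref{eq:invariance}. By compactness a subsequence converges to some $g\in\Hbar(\varphi)$, whose target is $C$. Lemma \ref{lem:circles} gives $\Lambda(g)=\Lambda_\varphi(\Gamma)$.
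\end{proof}

\subsection{Descent and linear branches}

\begin{Def}
For $w=\sum_{\gamma\in\Gamma}a_\gamma\gamma$, let $\nu_\varphi^{\trop}(w)$ be the point of $\cone(\Lambda_\varphi(\Gamma))$ at which the edge $s_{\bP}(\gamma)$ has length $a_\gamma$.
\end{Def}

Deleting a curve from $\Gamma$ contracts its edge and the edges above it, so this definition is compatible with passing to faces.

\begin{prop}\label{prop:descent}
The map $\nu_\varphi^{\trop}$ has image $\Htrop(\varphi)$, and it takes each $\cone(\Gamma)$ isomorphically onto $\cone(\Lambda_\varphi(\Gamma))$. Moreover,
\[
\pi_1^{\trop}\circ\nu_\varphi^{\trop}=\rho^{\trop},\qquad
\widetilde\pi_2^{\trop}\circ\nu_\varphi^{\trop}=\rho^{\trop}\circ\widetilde{\TP}{}_\varphi^{\trop},\qquad
\pi_2^{\trop}\circ\nu_\varphi^{\trop}=\rho^{\trop}\circ\TP_\varphi^{\trop}.
\]
In particular, the following diagram commutes.
\begin{equation}\label{diag}
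\begin{tikzcd}[column sep=large]
\ConeCC(S^2,\bP)\arrow[rr,"\TP_\varphi^{\trop}"]\arrow[dr,two heads,"\nu_\varphi^{\trop}"]\arrow[dd,"\rho^{\trop}"']
&&\ConeCC(S^2,\bP)\arrow[dd,"\rho^{\trop}"]\\
&\Htrop(\varphi)\arrow[dl,"\pi_1^{\trop}"']\arrow[dr,"\pi_2^{\trop}"]&\\
\M_{0,\bP}^{\trop}&&\M_{0,\bP}^{\trop}
\end{tikzcd}
\end{equation}
\end{prop}

\begin{proof}
The statement about the image is Proposition \ref{prop:types}. The statement about cones and the first identity hold by definition. By \eqref{eq:pullback} and \eqref{eq:pi}, both sides of the second identity send $\sum a_\gamma\gamma$ to
\[
\sum_\gamma\ \sum_{\delta\subset\varphi^{-1}(\gamma)}\frac{a_\gamma}{\deg(\delta)}\,[s_{\bQ}(\delta)].
\]
Restricting splits to $\bP$ replaces $s_{\bQ}(\delta)$ by $s_{\bP}(\delta)$, which gives the third.
\end{proof}

\begin{prop}\label{prop:branch}
Let $\cone(\Lambda)$ be a cone of $\Htrop(\varphi)$. Then $\Lambda=\Lambda_\varphi(\Gamma)$ for some multicurve $\Gamma$. For every such $\Gamma$, the maps $\MSC^{\trop}_{\varphi,\Lambda}$ and $\TLT_{\varphi,\Gamma}$ have the same matrix when curves are matched with their splits.
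\end{prop}

\begin{proof}
The multicurve exists by Proposition \ref{prop:types}. We have $\tau_1=\tau(\Gamma)$ and $\mu_*\tau_2=\tau(\varphi^*\Gamma)$, since the last two trees both have the essential $s_{\bP}(\delta)$ as their splits. By Diagram \eqref{diag}, $\MSC^{\trop}_{\varphi,\Lambda}\circ\rho^{\trop}=\rho^{\trop}\circ\TLT_{\varphi,\Gamma}$ on $\cone(\Gamma)$. Finally, $\rho^{\trop}$ matches the generators on both sides.
\end{proof}

\subsection{Weakly fixed cones}
A cone $\cone(\Lambda)$ of $\Htrop(\varphi)$ is \emph{weakly fixed} if its image under $\pi_2^{\trop}$ lies in its image under $\pi_1^{\trop}$. By \eqref{eq:pi}, this means that every split of $\mu_*\tau_2$ is a split of $\tau_1$.

\begin{prop}\label{prop:cones}\hfill
\begin{enumerate}
\item If $\Gamma$ is $\varphi$-stable, then $\cone(\Lambda_\varphi(\Gamma))$ is weakly fixed, and its branch has spectral radius $\lambda_\varphi(\Gamma)$.
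\item If $\cone(\Lambda)$ is weakly fixed, then $\Lambda=\Lambda_{\varphi'}(\Gamma)$ for some $\varphi'$ Hurwitz equivalent to $\varphi$ and some $\varphi'$-stable multicurve $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from $\varphi^*\Gamma\subset\Gamma$ and Proposition \ref{prop:branch}. For (2), write $\Lambda=\Lambda_\varphi(\Gamma)$. The splits of $\varphi^*\Gamma$ are those of some subset $\Gamma_0\subset\Gamma$. By Lemma \ref{lem:change} there is a homeomorphism $\alpha$ fixing $\bP$ pointwise with $\alpha(\Gamma_0)=\varphi^*\Gamma$. Put $\varphi'=\varphi\circ\alpha$, marked as in Section \ref{sec:equivalence}. Then
\[
(\varphi')^*\Gamma=\alpha^{-1}(\varphi^*\Gamma)=\Gamma_0\subset\Gamma,
\]
and $\Lambda_{\varphi'}(\Gamma)=\Lambda$ by \eqref{eq:invariance}.
\end{proof}

\begin{rem}
The proof of \cite[Proposition 7.9(2)]{Ram} is written for the case $\Gamma_0=\Gamma$. The argument above also covers $\Gamma_0\subsetneq\Gamma$, which is needed for rays with scaling factor $0$.
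\end{rem}

\subsection{Weakly fixed rays}
Let $x\in\Htrop(\varphi)$ be different from the cone point. The ray $\R_{\ge0}\cdot x$ is \emph{weakly fixed}, with \emph{scaling factor} $\lambda\ge0$, if $\pi_2^{\trop}(x)=\lambda\,\pi_1^{\trop}(x)$. For $\varphi'$ Hurwitz equivalent to $\varphi$ and a non-empty $\varphi'$-stable multicurve $\Gamma$, set
\[
\FR_{\varphi'}(\Gamma)=\big\{\R_{\ge0}\cdot\nu_{\varphi'}^{\trop}(w)\ :\ 0\ne w\in\cone(\Gamma),\ \ \TLT_{\varphi',\Gamma}(w)=\lambda_{\varphi'}(\Gamma)\,w\big\}.
\]
By Proposition \ref{prop:branch}, these are the rays of $\cone(\Lambda_{\varphi'}(\Gamma))$ in the dominant eigenspace of its branch, as in \cite{Ram}.

We use the Perron--Frobenius theorem in the following form. The spectral radius of a non-negative square matrix is an eigenvalue with a non-zero non-negative eigenvector, and it is the eigenvalue of every strictly positive eigenvector.

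\begin{prop}\label{prop:rays}\hfill
\begin{enumerate}
\item Each set $\FR_{\varphi'}(\Gamma)$ is non-empty, and consists of weakly fixed rays of $\MSC_\varphi^{\trop}$ with scaling factor $\lambda_{\varphi'}(\Gamma)$.
\item Every weakly fixed ray of $\MSC_\varphi^{\trop}$ belongs to one of these sets.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), Perron--Frobenius provides an eigenvector $w$. For any such $w$, Diagram \eqref{diag} for $\varphi'$ shows that $x=\nu_{\varphi'}^{\trop}(w)$ satisfies $\pi_2^{\trop}(x)=\lambda_{\varphi'}(\Gamma)\,\pi_1^{\trop}(x)$.

For (2), suppose that $\pi_2^{\trop}(x)=\lambda\,\pi_1^{\trop}(x)$, and let $\Lambda$ be the type of $x$. Every split of $\mu_*\tau_2$ has a positive coefficient in $\pi_2^{\trop}(x)$, so it is a split of $\tau_1$. Thus $\cone(\Lambda)$ is weakly fixed. By Proposition \ref{prop:cones}, $\Lambda=\Lambda_{\varphi'}(\Gamma)$ for a $\varphi'$-stable $\Gamma$, which is non-empty because $x$ is not the cone point. Hence $x=\nu_{\varphi'}^{\trop}(w)$ for a strictly positive $w\in\cone(\Gamma)$.

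The vectors $\TLT_{\varphi',\Gamma}(w)$ and $\lambda w$ both lie in $\cone(\Gamma)$. By Diagram \eqref{diag} they have the same image under $\rho^{\trop}$, which is injective on that cone. So they are equal, and Perron--Frobenius gives $\lambda=\lambda_{\varphi'}(\Gamma)$.
\end{proof}

\begin{cor}\label{cor:obstructions}
The weakly fixed rays of $\MSC_\varphi^{\trop}$ with scaling factor $\ge1$ are exactly the members of the sets $\FR_{\varphi'}(\Gamma)$, where $\varphi'$ is Hurwitz equivalent to $\varphi$ and $\Gamma$ is a Thurston obstruction for $\varphi'$. Every such obstruction contributes at least one ray.
\end{cor}

\begin{proof}
Restrict Proposition \ref{prop:rays} to the case $\lambda_{\varphi'}(\Gamma)\ge1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
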